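\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.4cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\cupl}{cupl}
\DeclareMathOperator{\supp}{supp}

\title[Magnetic multi-peak solutions without growth conditions]{Multi-peak solutions for a magnetic nonlinear Schr\"odinger equation without growth conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35J20, 35Q55, 35B33, 35B25.}
\keywords{Nonlinear Schr\"odinger equation, magnetic field, multi-peak solutions, critical and supercritical growth, cup-length.}

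\begin{document}

\begin{abstract}
We study semiclassical states of
\[
\Big(\frac{\e}{i}\nabla-A(x)\Big)^2u+V(x)u=f(|u|^2)u\quad\text{in }\R^N,\qquad N\ge2,
\]
where $V$ has several wells, $A\in L^2_{\rm loc}$, and $f$ obeys no growth, sign or monotonicity condition. We construct exponentially decaying solutions with a peak in each of any prescribed wells. We require only that, at the depth $\mu$ of each of these wells, the equation $-\Delta v+\mu v=f(v^2)v$ has a positive Dirichlet solution in some ball. This condition is also necessary for peaks with a positive profile to exist in every well of depth $\mu$. For continuous $A$, the relative phases of the peaks give at least $m2^{m-1}$ solutions from $m$ wells. The results contain and strengthen a recent theorem of d'Avenia, Ji and Li on exponential critical growth in the plane.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

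Standing waves of a self-interacting charged field in an external electromagnetic field are described by
\begin{equation}\label{P}
\Big(\frac{\e}{i}\nabla-A(x)\Big)^2u+V(x)u=f(|u|^2)u\quad\text{in }\R^N,
\end{equation}
where $A$ is the magnetic potential, $V$ is the electric potential shifted by the frequency, and $\e>0$ plays the role of Planck's constant. We ask for which $f$ there are solutions that concentrate in prescribed wells of $V$ as $\e\to0$. Our motivation is the case $N=2$, but the construction works for every $N\ge2$. Throughout, $F(t):=\int_0^tf$ and $g(s):=f(s^2)s$.

For $A=0$ the subject began with Floer and Weinstein \cite{FW}. Del Pino and Felmer \cite{dPF} treated an arbitrary local well by penalization, and Gui \cite{Gui} obtained peaks in several wells. Byeon and Jeanjean \cite{BJ1,BJ2} reduced the hypotheses on $f$ to the subcritical Berestycki--Lions conditions when $N\ge3$. For one peak in the plane, see \cite{BJT} for subcritical growth and \cite{ZdO} for critical growth. Peak solutions without non-degeneracy assumptions are also studied in \cite{Da}.

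The magnetic equation was first considered by Esteban and Lions \cite{EL}. Multi-peak solutions were found by Bartsch, Dancer and Peng \cite{BDP}, and then by Cingolani, Jeanjean and Secchi \cite{CJS} for $N\ge3$, $A\in C^1$ and subcritical Berestycki--Lions nonlinearities. The planar case was left open in \cite{CJS}. For a single well with minimum set $K$, and again for $N\ge3$ and subcritical $f$, Cingolani, Jeanjean and Tanaka \cite{CJT} obtained $\cupl(K)+1$ solutions.

For $N=2$ and exponential critical growth, single peaks were studied by d'Avenia and Ji \cite{DJ1,DJ2}. The work closest to ours is that of d'Avenia, Ji and Li \cite{DJL}, who assume:
\begin{enumerate}[label=(H\arabic*)]
\item $f\in C^1(\R)$ and $f=0$ on $(-\infty,0]$;
\item as $s\to\infty$, $g(s)e^{-\alpha s^2}$ tends to $0$ for $\alpha>4\pi$ and to $\infty$ for $\alpha<4\pi$;
\item $0<\Theta F(t)\le2tf(t)$ for $t>0$, with $\Theta>2$;
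\item $\frac{p-2}2C_pt^{(p-4)/2}\le f'(t)\le e^{4\pi t}-1$ for $t>0$, with $p>2$ and $C_p>0$.
\end{enumerate}
They also require the depths $V_1,\dots,V_m$ of the wells to satisfy
\begin{equation}\label{size}
\max_jV_j<\Big(\frac{\Theta-2}{8m\Theta}\Big)^{\frac{p-2}2}\mu_p,\qquad
\mu_p:=C_p\Big(\frac p{p-2}\Big)^{\frac{p-2}2}S_p^{-\frac p2},
\end{equation}
where $S_p:=\inf\{|\nabla w|_2^2+|w|_2^2:w\in H^1(\R^2),\ |w|_p=1\}$. For continuous $A$ they find a solution for each nonempty set of wells. For $A\in C^1$ they prove concentration and decay, and thus obtain $2^m-1$ distinct solutions.

We replace (H2)--(H4) and \eqref{size} by one condition, and show that it cannot be weakened. On $V\in C(\R^N,\R)$ we make the usual assumptions:
\begin{enumerate}[label=($V_\arabic*$)]
\item $V\ge V_0>0$ in $\R^N$;
\item there are bounded open sets $\Lambda_1,\dots,\Lambda_m$ with disjoint closures such that $V_j:=\min_{\overline\Lambda_j}V<\min_{\partial\Lambda_j}V$.
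\end{enumerate}
Put $K_j:=\{x\in\Lambda_j:V(x)=V_j\}$. On the nonlinearity we assume only the following consequence of (H1):
\begin{enumerate}[label=($f$)]
\item $f\in C([0,\infty),\R)$, $f(0)=0$, and $g\in C^1([0,\infty))$.
\end{enumerate}
The limit problem at depth $\mu>0$ is
\begin{equation}\label{L}
-\Delta U+\mu U=g(U),\quad U>0\ \text{ in }\R^N,\qquad U(x)\to0\ \text{ as }|x|\to\infty.
\end{equation}
Let $\mathcal D_f$ be the set of $\mu>0$ such that, for some $R>0$, there is a solution $v\in C^2(\overline B_R)$ of
\begin{equation}\label{D}
-\Delta v+\mu v=g(v),\quad v>0\ \text{ in }B_R,\qquad v=0\ \text{ on }\partial B_R.
\end{equation}

By a solution of \eqref{P} we mean a bounded weak solution of finite energy. Its modulus has a canonical upper semicontinuous representative (see Section \ref{S5}), which we always use. Two solutions are \emph{geometrically distinct} if they do not differ by a constant phase factor.

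Let $\emptyset\ne\Gamma\subset\{1,\dots,m\}$. A \emph{$\Gamma$-spike family} is a family $(\mathcal U_\e)_{0<\e<\e_0}$ of nonempty sets of solutions of \eqref{P} with the following two properties.
\begin{enumerate}[label=(S\arabic*)]
\item There are $\gamma,C,\sigma>0$, independent of $\e$, such that for each $u\in\mathcal U_\e$ the function $|u|$ has local maximum points $y_j(u)\in\Lambda_j$, $j\in\Gamma$, with
\[
|u|(y_j(u))\ge\gamma,\qquad |u|(x)\le C\exp\Big(-\frac\sigma\e\min_{j\in\Gamma}|x-y_j(u)|\Big)\quad\text{in }\R^N.
\]
\item If $\e_n\to0$, $u_n\in\mathcal U_{\e_n}$ and $j\in\Gamma$, then $\dist(y_j(u_n),K_j)\to0$. Along a subsequence, $|u_n|(y_j(u_n)+\e_n\,\cdot)$ converges in $L^2_{\rm loc}$ to a solution of \eqref{L} with $\mu=V_j$.
\end{enumerate}
These properties imply all the conclusions of \cite[Theorem 1.1]{DJL}. For a compact set $K$, we write $\cupl(K)$ for the largest number of classes of positive degree with nonzero product in the Alexander--Spanier cohomology $H^*(K;\mathbb Z_2)$, and $\cupl(K)=0$ if there are none.

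\begin{theorem}\label{T1}
Let $N\ge2$, $A\in L^2_{\rm loc}(\R^N,\R^N)$, and assume $(V_1)$, $(V_2)$, $(f)$. Let $\emptyset\ne\Gamma\subset\{1,\dots,m\}$ be such that $V_j\in\mathcal D_f$ for all $j\in\Gamma$. Then \eqref{P} has a $\Gamma$-spike family. If $A$ is continuous in a neighborhood of $\bigcup_{j\in\Gamma}K_j$, the family can be chosen so that each $\mathcal U_\e$ contains at least
\[
n_\Gamma:=|\Gamma|+\sum_{j\in\Gamma}\cupl(K_j)
\]
geometrically distinct solutions.
\end{theorem}

By (S1), different sets $\Gamma$ give different solutions for small $\e$. Summing over $\Gamma$, we obtain the following.

\begin{corollary}
Assume $(V_1)$, $(V_2)$, $(f)$ and $V_1,\dots,V_m\in\mathcal D_f$. For small $\e$, problem \eqref{P} has at least $2^m-1$ geometrically distinct nontrivial solutions if $A\in L^2_{\rm loc}$, and at least $m2^{m-1}$ if $A$ is continuous.
\end{corollary}

The hypothesis on the depths is optimal for every $f$.

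\begin{theorem}\label{T2}
Assume $(f)$, and let $\mu>0$, $\mu\notin\mathcal D_f$. Let $A=0$, and let $V$ be smooth, bounded, radial and radially nondecreasing, with $V=\mu$ on $\overline B_1$ and $V>\mu$ elsewhere. Then \eqref{P} has no spike family for the well $\Lambda_1=B_2$.
\end{theorem}

Thus spike families exist in all wells of depth $\mu$ if and only if $\mu\in\mathcal D_f$. The next result describes this set. Let $\mu^\sharp\in[0,\infty]$ be the supremum of the $\mu>0$ for which \eqref{L} is solvable, with $\sup\emptyset=0$.

\begin{theorem}\label{T3}
Assume $(f)$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $f$ is nondecreasing, then $\mathcal D_f=(0,\mu^\sharp)$.
\item Let $N=2$ and $g(s)e^{-\alpha s^2}\to0$ as $s\to\infty$ for all $\alpha>4\pi$. Then $(0,\mu_{\rm TM})\subset\mathcal D_f$, where
\[
\mu_{\rm TM}:=\sup\Big\{|w|_2^{-2}\int F(w^2):\ w\in H^1(\R^2)\setminus\{0\}\text{ has compact support},\ |\nabla w|_2<1\Big\}.
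\]
If $f(t)\ge C_pt^{(p-2)/2}$, then $\mu_{\rm TM}\ge\mu_p$. If $F\ge0$ and $\limsup_{t\to\infty}tF(t)e^{-4\pi t}=\infty$, then $\mu_{\rm TM}=\infty$.
\item If $N=2$, $f\ge0$ and $f\not\equiv0$, then $\mathcal D_f$ contains all small $\mu>0$, whatever the growth of $f$.
\item For $N=2$ there is an $f$ satisfying \textup{(H1)--(H4)} such that $0<\mu^\sharp<\infty$ and \eqref{L} is solvable at $\mu=\mu^\sharp$.
\end{enumerate}
\end{theorem}

By (ii), Theorem \ref{T1} contains the theorem of \cite{DJL}, and the factor depending on $m$ and $\Theta$ can be deleted from \eqref{size}. For $f(t)=\lambda(e^{4\pi t}-1)$, with any $\lambda>0$, there is no restriction on the wells. Part (i) gives the exact range for monotone $f$: spike families always exist below $\mu^\sharp$, never exist above it by (S2), and fail to exist for some potentials at $\mu^\sharp$. By (iv), some restriction on the depths is unavoidable under (H1)--(H4), and even solvability of the limit problem is not sufficient.

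The constant $\mu_p$ comes from the ground state theory of \cite{ASM}. The ratio $\mu_{\rm TM}$ appears as a ground state threshold in \cite{IMN}; see also \cite{RS}.

We also note the limits of these results. Theorem \ref{T2} concerns peaks with a positive profile, and says nothing about solutions modeled on vortices. Our profiles are not claimed to have least energy. Unlike \cite{CJS}, we do not treat merely continuous $g$ or vanishing $V$.

Without a growth condition, \eqref{L} has no global variational structure to start from. Our main step is to extract a local one from a solution $v$ of \eqref{D}. We minimize the energy on the boundary of the basin of attraction of $0$ for a monotone iteration, among radial functions that cross $v$ once and from below. The iteration preserves this constraint, and the constraint bounds the minimizers by $v(0)$. This borrows two ideas from parabolic equations: threshold solutions (see \cite{Po}) and the monotonicity of the zero number (see \cite{Ma}). The role of \eqref{D} in solving \eqref{L} is familiar from the shooting method \cite{BLP}. The peaks are then glued by a local deformation in the spirit of \cite{BJ1,BJ2,CJS}, using neighborhoods that involve only $|u|$ and the $L^2$ norm. The multiplicity argument follows the cup-length approach of \cite{CJT}, with the torus of relative phases as an additional factor.

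Section \ref{S2} treats the limit problem. In Section \ref{S3} we truncate $f$ and prove compactness results, and in Section \ref{S4} we find critical points of the truncated functional. Theorem \ref{T1} is proved in Section \ref{S5}. Theorems \ref{T2} and \ref{T3} are proved in Section \ref{S6}, except for the example in (iv), which is built in Appendix \ref{App}.

\subsection*{Notation}
\begin{itemize}
\item $B_R(y)$ is the open ball of radius $R$ about $y$, and $B_R=B_R(0)$. Radial functions are also written as functions of $r=|x|$.
\item $|\cdot|_q$ is the norm of $L^q(\R^N)$, $L^2_+$ is the cone of nonnegative functions in $L^2$, and $\dist_2$ is the $L^2$ distance. Integrals with no domain are over $\R^N$.
\item $C$ is a positive constant that may vary. In ordinary differential equations, nonlinearities are extended as odd functions.
\end{itemize}

\section{Preliminaries and the limit problem}\label{S2}

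Put $A_\e=A(\e\,\cdot)$, $V_\e=V(\e\,\cdot)$ and $\nabla_\e=\frac1i\nabla-A_\e$. After rescaling, \eqref{P} becomes
\begin{equation}\label{Pe}
\nabla_\e^2u+V_\e u=f(|u|^2)u\quad\text{in }\R^N.
\end{equation}
We work in the real Hilbert space $H_\e$ of all $u\in L^2(\R^N,\mathbb C)$ with $\nabla_\e u\in L^2$ and $V_\e^{1/2}u\in L^2$. Its inner product is
\[
\langle u,z\rangle_\e=\operatorname{Re}\int\big(\nabla_\e u\cdot\overline{\nabla_\e z}+V_\e u\bar z\big),
\]
and its norm is $\|\cdot\|_\e$. The diamagnetic inequality $|\nabla|u||\le|\nabla_\e u|$ (\cite[Theorem 7.21]{LL}) bounds $|u|$ in $H^1$, uniformly in $\e$. For fixed $\e$, bounded subsets of $H_\e$ are bounded in $W^{1,1}_{\rm loc}$ and in $L^q$ for some $q>2$, so they are precompact in $L^2_{\rm loc}$. If $\eta$ is real, bounded and Lipschitz, then $\nabla_\e(\eta u)=\eta\nabla_\e u-iu\nabla\eta$, and hence
\begin{equation}\label{IMS}
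\|\eta u\|_\e^2=\langle u,\eta^2u\rangle_\e+\int|\nabla\eta|^2|u|^2 .
\end{equation}

We shall use the following classical facts.

\emph{Rearrangement.} The symmetric decreasing rearrangement $w\mapsto w^*$ preserves order, is $1$-Lipschitz on $L^2_+$, and satisfies $|\nabla w^*|_2\le|\nabla w|_2$ \cite{LL}. If $0\le w\in H^1$ gives equality and $\nabla w^*\ne0$ a.e., then $w$ is a translate of $w^*$ \cite{BZ}.

\emph{Symmetry.} A positive Dirichlet solution of $\Delta v+k(v)=0$ in a ball, with $k\in C^1$, is radial and has $v'<0$ for $0<r<R$ \cite{GNN}. Assume $(f)$, and let $V$ be positive, smooth, bounded, radial and radially nondecreasing. Then every positive solution of $-\Delta u+Vu=g(u)$ in $\R^N$ that tends to $0$ at infinity is radial and strictly decreasing about some point \cite{LN}.

\emph{Radial solutions.} The radial initial value problem with a $C^1$ nonlinearity has a unique solution, which is $C^1$ in the initial height and in parameters. Consequently, the difference of two distinct radial solutions does not vanish at $r=0$ and has only simple zeros. In particular $v'(R)<0$ in \eqref{D}, and $\mathcal D_f$ is open.

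\medskip
In the rest of this section, $f$ satisfies $(f)$ and \emph{has compact support}. We fix $\mu\in\mathcal D_f$ and a solution $v$ of \eqref{D}, extended by $0$ outside $B_R$. Since $g'(0)=0$, there is $\tau>0$ with $|g'|\le\mu/2$ on $[0,\tau]$. Let
\[
I_\mu(w):=\int\Big(\frac12|\nabla w|^2-G(w)\Big),\qquad G(s):=\frac12F(s^2)-\frac\mu2s^2,
\]
with $I_\mu=+\infty$ on $L^2\setminus H^1$. Note that $G(s)\le-\mu s^2/4$ on $[0,\tau]$.

For $w\in L^2_+$ and $\eta$ as in \eqref{IMS}, set
\[
\mathcal E(\eta,w):=\frac12\int|\nabla\eta|^2w^2-\frac12\int\big[F(\eta^2w^2)-F(w^2)-f(w^2)(\eta^2-1)w^2\big].
\]
If $U\in H^1$ solves \eqref{L}, then \eqref{IMS} with $A=0$ and $V=\mu$ gives
\begin{equation}\label{EU}
I_\mu(\eta U)=I_\mu(U)+\mathcal E(\eta,U).
\end{equation}
Let $\varphi\in C_c^1(\R^N,[0,\frac12])$. The function $t\mapsto\mathcal E(1+t\varphi,w)$ and its derivative vanish at $t=0$. Its second derivative
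\begin{equation}\label{E2}
\partial_t^2\mathcal E(1+t\varphi,w)=\int|\nabla\varphi|^2w^2-\int\big[g'((1+t\varphi)w)-f(w^2)\big]w^2\varphi^2
\end{equation}
is continuous in $(t,w)\in[-1,1]\times L^2_+$, because $f$ and $g'$ are bounded and continuous.

\begin{proposition}\label{limit}
There are $c_\mu\ge0$, $d_0>0$, a nonempty set $S_\mu$ of solutions of \eqref{L}, and a continuous translation invariant function $\Pi_\mu:L^2_+\to\R$ with $\Pi_\mu(0)<0$, such that the following hold.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $S_\mu$ is compact in $H^1$ and in $L^\infty$. Each $U\in S_\mu$ is radial, $U'<0$ for $r>0$, $U(0)<v(0)$, and $I_\mu(U)=c_\mu$.
\item If $w\in L^2_+$, $\dist_2(w,S_\mu)\le d_0$ and $\Pi_\mu(w)=0$, then $I_\mu(w)\ge c_\mu$. Equality holds only if $w$ is a translate of an element of $S_\mu$.
\item Call a radial $\varphi\in C^1_c(\R^N,[0,\frac12])$ \emph{admissible} for $w\in L^2_+$ if
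\begin{gather*}
\dist_2((1+t\varphi)w,S_\mu)<d_0\quad\text{and}\quad\partial_t^2\mathcal E(1+t\varphi,w)<0\qquad\text{for }|t|\le1,\\
\Pi_\mu((1-\varphi)w)<0<\Pi_\mu((1+\varphi)w).
\end{gather*}
Each $U\in S_\mu$ has admissible functions with arbitrarily small $|\varphi|_\infty$. Moreover, there is $d_1\in(0,d_0]$ such that each $w\in L^2_+$ with $\dist_2(w,S_\mu)\le d_1$ has an admissible function.
\end{enumerate}
\end{proposition}

Let $\mathcal R\subset L^2_+$ be the closed cone of radial nonincreasing functions. We first show that the Cerami condition holds in $\mathcal R$.

\begin{lemma}\label{cerami}
Let $w_n\in\mathcal R\cap H^2$ and $e_n:=-\Delta w_n+\mu w_n-g(w_n)$. If $I_\mu(w_n)\le C$ and $(1+|w_n|_2)|e_n|_2\to0$, then a subsequence of $(w_n)$ converges in $H^1$.
\end{lemma}

\begin{proof}
Let $r_n:=\min\{r\ge1:w_n(r)\le\tau\}$. Since $N\ge2$, we have $r_n\le C(1+|w_n|_2)$. As $\log3>1$, there is $\rho\in[r_n,3r_n]$ with $\rho\int_{\partial B_\rho}|\nabla w_n|^2\le|\nabla w_n|_2^2$. Multiplying the equation for $w_n$ by $x\cdot\nabla w_n$ gives the Pohozaev identity
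\[
\int_{B_\rho}|\nabla w_n|^2=N\int_{B_\rho}\Big(\frac{|\nabla w_n|^2}2-G(w_n)\Big)+\rho\int_{\partial B_\rho}\Big(\frac{|\nabla w_n|^2}2+G(w_n)\Big)+\int_{B_\rho}e_n\,x\cdot\nabla w_n .
\]
For $r\ge\rho$ we have $G(w_n)\le0$, and so $|\nabla w_n|^2\le N(\frac12|\nabla w_n|^2-G(w_n))$ there. It follows that
\[
\tfrac12|\nabla w_n|_2^2\le NI_\mu(w_n)+3r_n|e_n|_2|\nabla w_n|_2 .
\]
Hence $|\nabla w_n|_2$ is bounded.

Suppose that $r_n\to\infty$ along a subsequence. Then $w_n(r_n)=\tau$, and both $w_n'(r_n+\cdot)$ and $e_n(r_n+\cdot)$ tend to $0$ in $L^2(-1,1)$. Thus $w_n(r_n+\cdot)\to\tau$ uniformly on $(-1,1)$. Passing to the limit in the radial equation, in the sense of distributions, gives $g(\tau)=\mu\tau$, which is false. So $r_n\le R_0$ for some $R_0$.

Poincar\'e's inequality now bounds $(w_n-\tau)^+$, and hence $w_n$, in $L^2(B_{R_0})$. The energy bound and the inequality $G(w_n)\le-\mu w_n^2/4$ outside $B_{R_0}$ then bound $w_n$ in $H^1$. By the compact embedding for radial functions, a subsequence converges to some $w$, weakly in $H^1$ and strongly in $L^{2+2/N}$. For each $\xi>0$ we have $|g(s)|\le\xi s+C_\xi s^{1+2/N}$, so $\int g(w_n)(w_n-w)\to0$. Testing the equation with $w_n-w$ gives strong convergence.
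\end{proof}

\begin{proof}[Proof of Proposition \ref{limit}]
We drop the index $\mu$ and argue in five steps.

\emph{Step 1. A monotone iteration.} Let $L:=1+\sup|g'|$ and $h(s):=g(s)+Ls$, so that $h$ is increasing and Lipschitz. Define
\[
Tw:=(-\Delta+\mu+L)^{-1}h(w)=\mathsf G*h(w),\qquad w\in\mathcal R.
\]
The Bessel kernel $\mathsf G$ is positive, radial and decreasing, with $|\mathsf G|_1=(\mu+L)^{-1}$ and $\nabla\mathsf G\in L^1$. Thus $T$ maps $\mathcal R$ into $\mathcal R\cap H^2$, preserves order, and is Lipschitz from $L^2$ to $H^2$.

We have $|Tw-Tz|\le C\,\mathsf G*|w-z|$ and $|\nabla(Tw-Tz)|\le C|\nabla\mathsf G|*|w-z|$. The $n$-th convolution power of $\mathsf G$ lies in $L^2$ when $4n>N$. Hence there is an integer $k\ge1$ such that
\begin{equation}\label{smooth}
T^k:(\mathcal R,|\cdot|_2)\to C^1_b(\R^N)\quad\text{is Lipschitz.}
\end{equation}
Let $\|w\|_*^2:=|\nabla w|_2^2+(\mu+L)|w|_2^2$. Then $I(w)=\frac12\|w\|_*^2-\int H(w)$, where $H(s)=\int_0^sh$ is convex. For $w\in\mathcal R\cap H^1$ it follows that
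\begin{equation}\label{descent}
I(Tw)-I(w)\le\tfrac12\|Tw\|_*^2-\tfrac12\|w\|_*^2-\langle Tw,Tw-w\rangle_*=-\tfrac12\|Tw-w\|_*^2 .
\end{equation}

\emph{Step 2. The threshold set.} Let $\mathcal B:=\{w\in\mathcal R:|T^nw|_2\to0\}$. If $|w|_\infty\le\tau$, then $|Tw|_q\le\frac{L+\mu/2}{L+\mu}|w|_q$ for $q=2,\infty$. By \eqref{smooth}, $w\in\mathcal B$ if and only if $|T^nw|_\infty<\tau$ for some $n\ge k$. So $\mathcal B$ is open in $\mathcal R$. The set $\Sigma:=\overline{\mathcal B}\setminus\mathcal B$ is closed, $0\notin\Sigma$, and $T\Sigma\subset\Sigma$. We need three further facts.
\begin{enumerate}[label=(\alph*)]
\item \emph{$I\ge0$ on $\overline{\mathcal B}$.} By \eqref{descent}, $I(Tw)\ge\lim_nI(T^nw)=0$ for $w\in\mathcal B$. The claim follows since $I\circ T$ is continuous and $I\ge I\circ T$.
\item \emph{If $z\in\mathcal R$ and $z\le w\in\overline{\mathcal B}$, then $z\in\overline{\mathcal B}$.} If $w_n\in\mathcal B$ and $w_n\to w$, then $\min\{z,w_n\}$ lies in $\mathcal B$ and tends to $z$.
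\item \emph{If $w\in\mathcal R$ and $w\ge v$, then $w\notin\overline{\mathcal B}$.} The function $Tv-v$ solves $(-\Delta+\mu+L)z=0$ in $B_R$ and is positive on $\partial B_R$. So it is positive on $\overline B_R$, and $Tv\ge v$ everywhere. Thus $T^kw\ge Tv$. By \eqref{smooth}, $T^kw'\ge v$ for every $w'\in\mathcal R$ near $w$. Then $T^nw'\ge v$ for all $n\ge k$, so $w'\notin\mathcal B$.
\end{enumerate}
Define
\[
\Pi(w):=\dist_2(w^*,\mathcal B)-\dist_2(w^*,\mathcal R\setminus\mathcal B).
\]
It is negative if $w^*\in\mathcal B$, zero if $w^*\in\Sigma$, and positive if $w^*\notin\overline{\mathcal B}$.

\emph{Step 3. An invariant constraint.} Let $\mathcal C$ be the set of $w\in\mathcal R$ for which there is $\rho\in[0,R]$ with
\[
w\le v\ \text{ a.e. in }B_\rho,\qquad w\ge v\ \text{ a.e. in }B_R\setminus B_\rho .
\]
This set is closed in $L^2$. We claim that $T\mathcal C\subset\mathcal C$. Take $w$ and $\rho$ as above, and let $z:=Tw-v$. Then $z$ is continuous for $r>0$, $z(R)\ge0$, and
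\[
(-\Delta+\mu+L)z=h(w)-h(v)\quad\text{in }B_R .
\]
Suppose that $z(r_1)>0>z(r_2)$ with $0<r_1<r_2<R$, and choose a zero $r_0\in(r_1,r_2)$ of $z$. If $r_0\le\rho$, the weak maximum principle gives $z\le0$ in $B_{r_0}$. If $r_0\ge\rho$, it gives $z\ge0$ in $B_R\setminus B_{r_0}$. Both are impossible, so $Tw\in\mathcal C$.

\emph{Step 4. Minimization.} The segment $\{tv:0\le t\le1\}$ lies in $\mathcal C$, and it meets $\Sigma$ by (c). With (a), this shows that
\[
c:=\inf_{\Sigma\cap\mathcal C}I\in[0,\infty).
\]
Let $S:=\{w\in\Sigma\cap\mathcal C:I(w)=c\}$. By \eqref{descent}, its elements are fixed points of $T$.

Take $w\in\Sigma\cap\mathcal C\cap H^1$, and put $w_n:=T^nw$ and $\delta_n:=|w_n-w_{n-1}|_2$. By (a) and \eqref{descent}, $\sum\delta_n^2<\infty$. Therefore $|w_n|_2\le C\sqrt n$ and $\liminf\sqrt n\,\delta_n=0$. The error term in Lemma \ref{cerami} is $e_n=h(w_{n-1})-h(w_n)$, so $|e_n|_2\le C\delta_n$. The lemma thus applies to a subsequence. Its limit is a fixed point $U\in\Sigma\cap\mathcal C$ with $I(U)\le I(w)$.

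Hence $c$ has a minimizing sequence of fixed points. Lemma \ref{cerami}, with $e_n=0$, shows that $S$ is nonempty and compact in $H^1$. By \eqref{smooth}, it is also compact in $C^1_b$.

Each $U\in S$ satisfies $U=\mathsf G*h(U)\ne0$, so it is a classical solution of \eqref{L}. The function $-U'\ge0$ is a nontrivial solution of a linear second order equation on $(0,\infty)$. It has no double zero, so it is positive.

By (c), $U<v$ somewhere, whereas $U(R)>0=v(R)$. Since $U\in\mathcal C$, and $U,v$ are distinct radial solutions in $B_R$, we get $U(0)<v(0)$, and $U-v$ has exactly one zero in $[0,R]$, which is simple. This proves (i).

It also shows that every element of $\mathcal R$ which is $C^1$-close to $U$ lies in $\mathcal C$. By \eqref{smooth} and compactness, there is $d_0>0$ such that $T^kz\in\mathcal C$ whenever $z\in\mathcal R$ and $\dist_2(z,S)\le d_0$. Let $w$ be as in (ii). Then $w^*\in\Sigma$ and $\dist_2(w^*,S)\le d_0$, so
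\[
I(w)\ge I(w^*)\ge I(T^kw^*)\ge c .
\]
If equality holds, \eqref{descent} gives $w^*=T^kw^*\in S$, and $w$ is a translate of $w^*$ by \cite{BZ}. This proves (ii).

\emph{Step 5. Admissible functions.} Let $U\in S$ and $Q(\psi):=\int(|\nabla\psi|^2+(\mu-g'(U))\psi^2)$. We have $U\in H^3$ and $Q(\partial_iU)=0$ for each $i$. Summing over $i$ and using $|D^2U|^2=(U'')^2+(N-1)(U'/r)^2$, we find
\[
Q(|\nabla U|)=-(N-1)\int\frac{|\nabla U|^2}{|x|^2}<0 .
\]
By density, $Q(\psi)<0$ for some radial $\psi\in C_c^\infty$ with $\psi\ge0$. Let $\varphi:=\lambda\psi/U$. By \eqref{EU} and \eqref{E2}, the first two conditions of admissibility hold for all small $\lambda>0$.

Then $w_\pm:=(1\pm\varphi)U$ satisfy $I(w_\pm)<c$, so $\Pi(w_\pm)\ne0$ by (ii). From $w_+^*\ge U=TU$ we get $w_+^*\notin\mathcal B$, and hence $\Pi(w_+)>0$. From $w_-^*\le U$ and (b) we get $w_-^*\in\overline{\mathcal B}$, and hence $\Pi(w_-)<0$. So $\varphi$ is admissible for $U$.

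For fixed $\varphi$, admissibility is an open condition on $w\in L^2_+$. The compactness of $S$ therefore yields $d_1$.
\end{proof}

\section{The modified problem}\label{S3}

In Sections \ref{S3}--\ref{S5} we assume the hypotheses of Theorem \ref{T1}, and relabel the wells so that $\Gamma=\{1,\dots,l\}$. Let $v_j$ solve \eqref{D} with $\mu=V_j$, and put $M:=1+\max_{j\in\Gamma}v_j(0)$. We multiply $f$ by a smooth compactly supported function equal to $1$ on $[0,M^2]$, and \emph{keep the letters $f,F,g$ for the truncated nonlinearity}. The $v_j$ still solve \eqref{D}. A solution of the modified equation \eqref{Pe} with $|u|\le M$ solves the original one.

The map $z\mapsto f(|z|^2)z$ is now globally Lipschitz on $\mathbb C$. Hence
\[
J_\e(u):=\frac12\|u\|_\e^2-\frac12\int F(|u|^2)
\]
is of class $C^1$ on $H_\e$, and $u\mapsto u-\nabla J_\e(u)$ is Lipschitz from the $L^2$ norm to $H_\e$. Also, $u\mapsto\int F(|u|^2)$ is Lipschitz on bounded subsets of $L^2$. From \eqref{IMS} we obtain
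\begin{equation}\label{Jeta}
J_\e(\eta u)=J_\e(u)+\tfrac12J_\e'(u)[(\eta^2-1)u]+\mathcal E(\eta,|u|).
\end{equation}
The last term involves neither $A$ nor the phase of $u$. This is what allows $A$ to be rough.

We write $I_j,S_j,c_j,\Pi_j$ for the objects of Section \ref{S2} with $\mu=V_j$, and put $c:=\sum_{j\in\Gamma}c_j$. Define
\[
D_\e(u):=\min\Big\{\Big||u|-\sum_{j\in\Gamma}U_j(\cdot-x_j)\Big|_2:\ U_j\in S_j,\ \e x_j\in\overline\Lambda_j\Big\}.
\]
A minimizing choice $(U_j,x_j)_{j\in\Gamma}$ is called a \emph{best approximation} of $u$. The function $D_\e$ is Lipschitz on $H_\e$, with constant $V_0^{-1/2}$. The sets
\[
X_\e(d,\delta):=\{u\in H_\e:D_\e(u)\le d,\ J_\e(u)\le c+\delta\}
\]
are closed. Since $|F(t)|\le Ct$, they are bounded, uniformly in $\e$.

Let $\bar f(s):=\max_{[0,s^2]}|f|$. Then $\bar f(s)\le V_0/4+Cs^{2/N}$. For $u\in L^2$ and $z\in H_\e$, the H\"older, Sobolev and diamagnetic inequalities give
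\[
\int|u|^{2/N}|z|^2\le|u|_{L^2(\{z\ne0\})}^{2/N}\,|z|_{2N/(N-1)}^2\le C|u|_{L^2(\{z\ne0\})}^{2/N}\|z\|_\e^2 .
\]
We can therefore fix $d_*\in(0,1]$, independent of $\e$, such that
\begin{equation}\label{small}
|u|_{L^2(\{z\ne0\})}\le2d_*\quad\Longrightarrow\quad\int\bar f(|u|)|z|^2\le\tfrac12\|z\|_\e^2 .
\end{equation}
We also take $2d_*$ smaller than each of the constants $d_1$ given by Proposition \ref{limit} for $\mu=V_1,\dots,V_l$.

\begin{lemma}\label{PS}
There are $C,R_0$, independent of $\e$, with the following property. If $u\in X_\e(d_*,1)$ has best approximation $(U_j,x_j)$ and $R\ge R_0$, then
\begin{equation}\label{tail}
\int_{\R^N\setminus\bigcup_jB_{2R}(x_j)}|u|^2\le C\big(\|\nabla J_\e(u)\|_\e+R^{-2}\big).
\end{equation}
For fixed $\e$, every sequence $u_n\in X_\e(d_*,1)$ with $\nabla J_\e(u_n)\to0$ has a convergent subsequence.
\end{lemma}

\begin{proof}
Choose $R_0\ge1$ so that $|U|_{L^2(\R^N\setminus B_{R_0})}\le d_*/l$ for all $U\in\bigcup_jS_j$. Let
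\[
\zeta:=\min\big\{1,(R^{-1}\min_j|x-x_j|-1)^+\big\}.
\]
Then $|u|_{L^2(\{\zeta\ne0\})}\le2d_*$. By \eqref{IMS} and \eqref{small},
\[
\|\zeta u\|_\e^2=J_\e'(u)[\zeta^2u]+\int f(|u|^2)|\zeta u|^2+\int|\nabla\zeta|^2|u|^2\le C\|\nabla J_\e(u)\|_\e+\tfrac12\|\zeta u\|_\e^2+CR^{-2}.
\]
This gives \eqref{tail}. For fixed $\e$ the points $x_j$ lie in a bounded set, so \eqref{tail} and local compactness make $(u_n)$ precompact in $L^2$. Then $u_n-\nabla J_\e(u_n)$ is precompact in $H_\e$, and so is $u_n$.
\end{proof}

\begin{lemma}\label{lsc}
Let $\e_n\to0$, $\sup_n\|u_n\|_{\e_n}<\infty$, $\e_nx_{n,j}\to y_j\in\overline\Lambda_j$ and $w_j\in L^2_+$. Assume that
\begin{equation}\label{split}
\Big||u_n|-\sum_{j\in\Gamma}w_j(\cdot-x_{n,j})\Big|_2\to0 .
\end{equation}
\begin{enumerate}[label=\textup{(\roman*)}]
\item We have $w_j\in H^1$ and $\liminf J_{\e_n}(u_n)\ge\sum_jI_{V(y_j)}(w_j)$.
\item If $w_j\in S_j$ for all $j$ and $\limsup J_{\e_n}(u_n)\le c$, then $y_j\in K_j$. If in addition $A$ is continuous near $\bigcup_jK_j$, then along a subsequence
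\[
u_n(x+x_{n,j})\to\omega_je^{iA(y_j)\cdot x}w_j(x)\quad\text{in }L^2_{\rm loc},
\]
where the $\omega_j$ are constants of modulus one.
\end{enumerate}
\end{lemma}

\begin{proof}
The points $x_{n,j}$ diverge from one another, so \eqref{split} gives $\int F(|u_n|^2)\to\sum_j\int F(w_j^2)$. Also, $|u_n|(\cdot+x_{n,j})\rightharpoonup w_j$ in $H^1$. Restrict the integral defining $\|u_n\|_{\e_n}^2$ to the balls $B_R(x_{n,j})$, which are disjoint for large $n$. The diamagnetic inequality and weak lower semicontinuity give
\[
\liminf\|u_n\|_{\e_n}^2\ge\sum_j\int_{B_R}\big(|\nabla w_j|^2+V(y_j)w_j^2\big).
\]
Letting $R\to\infty$ proves (i).

In (ii), this gives $c\ge c+\frac12\sum_j(V(y_j)-V_j)|w_j|_2^2$, so $y_j\in K_j$. If $A$ is continuous near $y_j$, then $A_{\e_n}(\cdot+x_{n,j})\to A(y_j)$ locally uniformly. Hence $u_n(\cdot+x_{n,j})$ is bounded in $H^1(B_R)$ for each $R$ and large $n$. Along a subsequence it converges, weakly in $H^1_{\rm loc}$ and strongly in $L^2_{\rm loc}$, to a function of modulus $w_j$.

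Since $w_j$ is positive and $C^1$, this limit has the form $\omega_j(x)e^{iA(y_j)\cdot x}w_j$, with $\omega_j\in H^1_{\rm loc}$ and $|\omega_j|=1$. Repeating the proof of (i) without the diamagnetic inequality gives
\[
c\ge c+\tfrac12\sum_j\int w_j^2|\nabla\omega_j|^2 .
\]
So each $\omega_j$ is constant.
\end{proof}

The next proposition takes the place of a splitting theorem. Its proof does not pass to the limit in the magnetic equation.

\begin{proposition}\label{conc}
Let $\e_n\to0$, $\delta_n\to0$, $u_n\in X_{\e_n}(d_*,\delta_n)$ and $\|\nabla J_{\e_n}(u_n)\|_{\e_n}\to0$. Then $D_{\e_n}(u_n)\to0$.
\end{proposition}

\begin{proof}
It suffices to prove this along a subsequence. Let $(U_{n,j},x_{n,j})$ be a best approximation of $u_n$. We may assume that $U_{n,j}\to U_j\in S_j$ and $\e_nx_{n,j}\to y_j\in\overline\Lambda_j$. We may also assume that $|u_n|(\cdot+x_{n,j})\to w_j$, weakly in $H^1$ and strongly in $L^2_{\rm loc}$. Then $|w_j-U_j|_2\le d_*$, and \eqref{tail} implies \eqref{split}.

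Let $\varphi_j$ be admissible for $w_j$. By the intermediate value theorem, there is $t_j\in(-1,1)$ such that $\tilde w_j:=(1+t_j\varphi_j)w_j$ satisfies $\Pi_j(\tilde w_j)=0$. In particular $\tilde w_j\ne0$, and $I_j(\tilde w_j)\ge c_j$ by Proposition \ref{limit}(ii). By strict concavity, $\mathcal E(1+t_j\varphi_j,w_j)\le0$, with equality only if $t_j=0$.

Put $\eta_n:=1+\sum_jt_j\varphi_j(\cdot-x_{n,j})$. The bounded sequence $\eta_nu_n$ satisfies \eqref{split} with $\tilde w_j$ in place of $w_j$. Lemma \ref{lsc}(i) and \eqref{Jeta} give
\[
c\le\sum_jI_j(\tilde w_j)\le\sum_jI_{V(y_j)}(\tilde w_j)\le\liminf J_{\e_n}(\eta_nu_n)\le c+\sum_j\mathcal E(1+t_j\varphi_j,w_j)\le c .
\]
Equality holds throughout. Hence $t_j=0$, $y_j\in K_j$, and $I_j(w_j)=c_j$. By Proposition \ref{limit}(ii), $w_j=\tilde U_j(\cdot-b_j)$ with $\tilde U_j\in S_j$ and $b_j\in\R^N$. For large $n$ we have $\e_n(x_{n,j}+b_j)\in\Lambda_j$, so \eqref{split} gives $D_{\e_n}(u_n)\to0$.
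\end{proof}

\section{Multiple solutions for the modified problem}\label{S4}

We use the partition of unity of \cite[Section 4]{DJL}. By $(V_2)$, $V\ge V_j$ in a neighborhood of $\overline\Lambda_j$. Choose $\varrho_j\in C_c^\infty(\R^N,[0,\pi/2])$, $j\in\Gamma$, with disjoint supports, such that $\varrho_j=\pi/2$ near $\overline\Lambda_j$ and $V\ge V_j$ on $\supp\varrho_j$. Put
\[
\zeta_j(x):=\sin\varrho_j(\e x),\qquad\zeta_0(x):=\cos\sum_{j\in\Gamma}\varrho_j(\e x).
\]
Then $\sum_{j=0}^l\zeta_j^2=1$ and $|\nabla\zeta_j|\le C\e$. Define a continuous map $P_\e:H_\e\to\R^l$ by
\[
P_\e(u):=\big(\Pi_j(\zeta_j|u|)\big)_{j\in\Gamma}.
\]

\begin{lemma}\label{link}
For small $\e$, if $D_\e(u)\le d_*$ and $P_\e(u)=0$, then $J_\e(u)\ge c-C\e^2$.
\end{lemma}

\begin{proof}
Let $(U_j,x_j)$ be a best approximation of $u$. There is $a>0$, independent of $\e$ and $u$, such that $\zeta_j=1$ on $B_{a/\e}(x_j)$. By the compactness of the sets $S_j$, for small $\e$ we have
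\[
\big|\zeta_j|u|-U_j(\cdot-x_j)\big|_2\le2d_*,\qquad|u|_{L^2(\{\zeta_0\ne0\})}\le2d_* .
\]
Thus $I_j(\zeta_j|u|)\ge c_j$, by Proposition \ref{limit}(ii) and translation invariance.

Summing \eqref{IMS} gives $\|u\|_\e^2\ge\sum_{j=0}^l\|\zeta_ju\|_\e^2-C\e^2$. At each point at most one of $\zeta_1,\dots,\zeta_l$ is nonzero, so
\[
F(|u|^2)\le\sum_{j\in\Gamma}F(\zeta_j^2|u|^2)+\bar f(|u|)|\zeta_0u|^2 .
\]
Using \eqref{small}, the diamagnetic inequality, and $V_\e\ge V_j$ on $\supp\zeta_j$, we conclude that
\[
J_\e(u)\ge\sum_{j\in\Gamma}I_j(\zeta_j|u|)+\tfrac14\|\zeta_0u\|_\e^2-C\e^2\ge c-C\e^2.\qedhere
\]
\end{proof}

Let $\mathbb T:=\{\omega\in\mathbb C^l:\omega_1=1,\ |\omega_j|=1\text{ for all }j\}$, a torus of dimension $l-1$. Our test functions have the form
\begin{equation}\label{test}
u(x)=\sum_{j\in\Gamma}\omega_je^{iA(y_j)\cdot(x-y_j/\e)}w_j(x-y_j/\e).
\end{equation}
Here $\omega\in\mathbb T$, each $w_j\in C^1_c(B_\rho)$ is radial and nonnegative with $w_j(0)>0$, and $B_{\e(\rho+1)}(y_j)\subset\Lambda_j$. For such a function, $P_\e(u)=(\Pi_j(w_j))_j$ and
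\begin{equation}\label{Jtest}
J_\e(u)=\sum_{j\in\Gamma}\Big(I_j(w_j)+\frac12\int\big[V(y_j+\e x)-V_j+|A(y_j+\e x)-A(y_j)|^2\big]w_j^2\Big).
\end{equation}

When $A$ is continuous, the positions and the relative phases of the peaks can be recovered continuously. For the positions we use a barycenter of the type introduced in \cite{BW}.

\begin{lemma}\label{bary}
Suppose that $A$ is continuous on open sets $\Omega_j$ with $K_j\subset\Omega_j\subset\Lambda_j$, and let $\Omega:=\prod_j\Omega_j$. There is $d_2\in(0,d_*]$ such that, for small $\e$, there is a continuous map
\[
\Psi_\e:X_\e(d_2,d_2)\to\Omega\times\mathbb T
\]
which is invariant under multiplication of $u$ by constant phases. If $u\in X_\e(d_2,d_2)$ has the form \eqref{test}, then $\Psi_\e(u)=(y,\omega)$.
\end{lemma}

\begin{proof}
Choose $\kappa>0$ such that $|U|_{L^2(B_1)}\ge3\kappa$ for all $U\in\bigcup_jS_j$. Let $m_u(x):=(|u|_{L^2(B_1(x))}-2\kappa)^+$. Suppose that $D_\e(u)<\kappa$, and let $(U_j,x_j)$ be a best approximation. Then $m_u(x_j)>0$, and $m_u=0$ outside $\bigcup_jB_{R_1}(x_j)$, where $R_1$ depends only on the sets $S_j$. For small $\e$, the point
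\[
\beta_j(u):=\frac{\int x\,\zeta_jm_u}{\int\zeta_jm_u}
\]
therefore depends continuously on $u$ and satisfies $|\beta_j(u)-x_j|\le R_1$. When $\e\beta_j(u)\in\Omega_j$, set
\[
\theta_j(u):=\int_{B_1}u(\beta_j(u)+x)\,e^{-iA(\e\beta_j(u))\cdot x}\,dx .
\]

We claim that $\e\beta_j\in\Omega_j$ and $\theta_j\ne0$ on $X_\e(d_2,d_2)$, if $d_2$ and $\e$ are small. Otherwise this fails at some $u_n\in X_{\e_n}(1/n,1/n)$ with $\e_n\to0$. Along a subsequence, the best approximations satisfy $U_{n,j}\to U_j$ and $\beta_j(u_n)-x_{n,j}\to b_j$, and Lemma \ref{lsc}(ii) applies. It gives $\e_n\beta_j(u_n)\to y_j\in K_j$ and $|\theta_j(u_n)|\to\int_{B_1(b_j)}U_j>0$, a contradiction.

Now put
\[
\Psi_\e(u):=\Big((\e\beta_j(u))_j,\ \Big(\frac{\theta_j(u)\overline{\theta_1(u)}}{|\theta_j(u)\theta_1(u)|}\Big)_j\Big).
\]
For $u$ as in \eqref{test}, the function $\zeta_jm_u$ is radial about $y_j/\e$. So $\e\beta_j(u)=y_j$ and $\theta_j(u)=\omega_j\int_{B_1}w_j$.
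\end{proof}

\begin{proposition}\label{crit}
For every small $\delta>0$ there is $\e(\delta)>0$ such that, for $0<\e<\e(\delta)$, the functional $J_\e$ has a critical point in $X_\e(d_*,\delta)$. If $A$ is continuous near $\bigcup_jK_j$, it has at least $n_\Gamma$ geometrically distinct critical points there.
\end{proposition}

\begin{proof}
We treat the two assertions together, and call them the general case and the continuous case. We use Alexander--Spanier cohomology with coefficients in $\mathbb Z_2$; see \cite[Chapter 6]{Sp}.

\emph{Step 1. Choice of constants.} In the general case, let $\nu:=0$ and $d:=d_*/2$.

In the continuous case, let $\nu:=n_\Gamma-1$ and $Y:=\prod_jK_j\times\mathbb T$. Every cohomology class of $K_j$ extends to a neighborhood of $K_j$, and $\cupl(\mathbb T)=l-1$. By the K\"unneth formula, we can choose sets $\Omega_j$ as in Lemma \ref{bary} and classes $\xi_1,\dots,\xi_\nu\in H^*(\Omega\times\mathbb T)$ of positive degree with
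\begin{equation}\label{cup}
(\xi_1\smile\dots\smile\xi_\nu)|_Y\ne0 .
\end{equation}
An empty product is read as $1$. In this case let $d:=d_2/2$.

By Proposition \ref{conc}, there is $\sigma_0\in(0,d]$ such that
\begin{equation}\label{grad}
\|\nabla J_\e(u)\|_\e\ge\sigma_0\qquad\text{if }\e\le\sigma_0,\quad u\in X_\e(2d,\sigma_0),\quad D_\e(u)\ge d .
\end{equation}
Fix $U_j\in S_j$ and admissible functions $\varphi_j$ with $\sum_j|\varphi_jU_j|_2<d/2$. By \eqref{EU}, $I_j((1+t\varphi_j)U_j)<c_j$ for $0<|t|\le1$. Let $\delta\in(0,\sigma_0]$ be any number with
\[
3\delta<\sigma_0d\sqrt{V_0},\qquad I_j((1\pm\varphi_j)U_j)\le c_j-3\delta\quad(j\in\Gamma).
\]

\emph{Step 2. The test map.} Let $\chi$ be a radial cut-off function, supported in $B_1$ and equal to $1$ near $0$. Put $w_{j,t}:=\chi(\cdot/\rho)(1+t\varphi_j)U_j$. As $\rho\to\infty$, $w_{j,t}\to(1+t\varphi_j)U_j$ in $H^1$, uniformly for $|t|\le1$.

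In the general case, we choose $y_j\in\Lambda_j$ with $V(y_j)$ close to $V_j$ and
\[
r^{-N}\int_{B_r(y_j)}|A-A(y_j)|^2\to0\quad\text{as }r\to0 .
\]
This is possible by Lebesgue's differentiation theorem. We then let $Y$ consist of the single point $(y,(1,\dots,1))$.

In both cases, set $\mathcal Q:=[-1,1]^l$, $Z:=\mathcal Q\times Y$ and $\partial Z:=\partial\mathcal Q\times Y$. Let $\Phi(t,y,\omega)$ be the function \eqref{test} with $w_j=w_{j,t_j}$. We take $\rho$ large, then $V(y_j)-V_j$ small in the general case, and finally $\e$ small. By \eqref{Jtest} and Lemma \ref{link}, the continuous map $\Phi:Z\to H_\e$ then satisfies:
\begin{enumerate}[label=(\alph*)]
\item $D_\e\circ\Phi<d$ and $J_\e\circ\Phi\le c+\delta$ on $Z$, and $J_\e\circ\Phi\le c-2\delta$ on $\partial Z$;
\item the $j$-th component of $P_\e\circ\Phi$ has the sign of $t_j$ when $t_j=\pm1$;
\item $P_\e(u)\ne0$ whenever $D_\e(u)\le d_*$ and $J_\e(u)<c-\delta$.
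\end{enumerate}
Fix such an $\e\le\sigma_0$, and write $X:=X_\e(2d,\delta)$.

\emph{Step 3. The deformation.} Let $\vartheta:\R\to[0,1]$ be Lipschitz, equal to $0$ on $(-\infty,c-2\delta]$ and to $1$ on $[c-\delta,\infty)$. The equation
\[
\dot u=-\vartheta(J_\e(u))\nabla J_\e(u)
\]
defines a global flow, since its right-hand side is locally Lipschitz and grows at most linearly. Let $\Phi_s(z)$, $s\ge0$, be the trajectory starting at $\Phi(z)$. By (a), it is constant if $z\in\partial Z$, and no trajectory loses more than $3\delta$ of energy.

Where $d\le D_\e\le2d$, \eqref{grad} gives $-\frac d{ds}J_\e(u)\ge\sigma_0\|\dot u\|_\e$. Passing from $D_\e=d$ to $D_\e=2d$ would therefore cost at least $\sigma_0d\sqrt{V_0}>3\delta$. Hence $\Phi_s(Z)\subset X$ for all $s\ge0$.

The function $\lambda(z):=\lim_{s\to\infty}J_\e(\Phi_s(z))$ is upper semicontinuous on $Z$. Suppose that $\lambda(z)\ge c-\delta$, so that $\vartheta=1$ along the trajectory. Let $L'$ be a Lipschitz constant of $\nabla J_\e$. Then $p(s):=\|\nabla J_\e(\Phi_s(z))\|_\e$ satisfies $|p'|\le L'p$ a.e., and so
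\begin{equation}\label{speed}
J_\e(\Phi_s(z))-\lambda(z)=\int_s^\infty p^2\ge\frac{p(s)^2}{2L'} .
\end{equation}
By Lemma \ref{PS}, $\lambda(z)\in J_\e(\mathcal K)$, where $\mathcal K$ is the set of critical points in $X$.

\emph{Step 4. A covering of $Z$.} Suppose, for a contradiction, that $\mathcal K$ consists of at most $\nu$ orbits under multiplication by constant phases. Let $\lambda_1>\dots>\lambda_q$, with $0\le q\le\nu$, be the elements of $J_\e(\mathcal K)\cap[c-\delta,\infty)$.

If $q\ge1$, we are in the continuous case and $\Psi_\e(\mathcal K)$ is finite. Let $\mathcal W\subset\Omega\times\mathbb T$ be a union of disjoint contractible open neighborhoods of its points. We construct open sets $O_1,\dots,O_q\subset Z$ with $\{\lambda\ge\lambda_i\}\subset O_1\cup\dots\cup O_i$.

Given $O_1,\dots,O_{i-1}$, the set $Z_i:=\{\lambda\ge\lambda_i\}\setminus(O_1\cup\dots\cup O_{i-1})$ is compact, and $\lambda=\lambda_i$ on it. By Dini's theorem and \eqref{speed}, $\nabla J_\e\circ\Phi_s\to0$ uniformly on $Z_i$. By Lemma \ref{PS}, for $s_i$ large,
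\[
Z_i\subset O_i:=(\Psi_\e\circ\Phi_{s_i})^{-1}(\mathcal W).
\]

Set $O_i:=\emptyset$ for $q<i\le\nu$. On the compact set $\partial Z\cup(Z\setminus\bigcup_{i\ge1}O_i)$ we have $\lambda<c-\delta$. So this set is contained in $O_0:=\{J_\e\circ\Phi_{s_0}<c-\delta\}$ for $s_0$ large. The open sets $O_0,\dots,O_\nu$ cover $Z$.

\emph{Step 5. Conclusion.} Let $\pi_{\mathcal Q}$ and $\pi_Y$ be the projections of $Z$. Let $\alpha_0\in H^l(Z,\partial Z)$ be the pull-back under $\pi_{\mathcal Q}$ of the generator of $H^l(\R^l,\R^l\setminus\{0\})$.

As maps $(Z,\partial Z)\to(\R^l,\R^l\setminus\{0\})$, the map $P_\e\circ\Phi_{s_0}$ is homotopic to $P_\e\circ\Phi$, which is linearly homotopic to $\pi_{\mathcal Q}$ by (b). By (c), $P_\e\circ\Phi_{s_0}$ does not vanish on $O_0$. Hence $\alpha_0$ comes from $H^l(Z,O_0)$.

For $1\le i\le\nu$, let $\alpha_i:=\pi_Y^*(\xi_i|_Y)$. Each $\Psi_\e\circ\Phi_s$ is homotopic to $\Psi_\e\circ\Phi=\pi_Y$, and $\xi_i$ vanishes on $\mathcal W$. So $\alpha_i$ vanishes on $O_i$, and it comes from $H^*(Z,O_i)$.

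Therefore $\alpha_0\smile\dots\smile\alpha_\nu\in H^*(Z,\partial Z)$ comes from $H^*(Z,O_0\cup\dots\cup O_\nu)=0$. But this product is the image of the nonzero class \eqref{cup}, or of $1$ if $\nu=0$, under the suspension isomorphism $H^*(Y)\to H^{*+l}(Z,\partial Z)$. This contradiction shows that $\mathcal K$ contains at least $\nu+1$ orbits.
\end{proof}

\section{Proof of Theorem \ref{T1}}\label{S5}

By Proposition \ref{crit}, we can choose $\delta_\e\to0$ so slowly that, for all small $\e$, the set $\mathcal K_\e$ of critical points of $J_\e$ in $X_\e(d_*,\delta_\e)$ contains the required number of geometrically distinct elements. We show that $\mathcal U_\e:=\{u(\cdot/\e):u\in\mathcal K_\e\}$ is a $\Gamma$-spike family for the original problem.

Let $u\in\mathcal K_\e$ have best approximation $(U_j,x_j)$, and put $W:=\sum_jU_j(\cdot-x_j)$. All the limits below are taken as $\e\to0$ and are uniform in $u\in\mathcal K_\e$. Proposition \ref{conc} and Lemma \ref{lsc}(ii) give
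\begin{equation}\label{close}
\big||u|-W\big|_2\to0,\qquad\dist(\e x_j,K_j)\to0 .
\end{equation}

We first derive Kato's inequality in a form valid for $A\in L^2_{\rm loc}$. Let $0\le\psi\in C_c^\infty$ and $u_a:=(|u|^2+a^2)^{1/2}$, with $a>0$. Then $\psi u/u_a\in H_\e$, and
\[
\operatorname{Re}\Big(\nabla_\e u\cdot\overline{\nabla_\e\frac{\psi u}{u_a}}\Big)=\frac\psi{u_a}\Big(|\nabla_\e u|^2-\frac{|u|^2}{u_a^2}|\nabla|u||^2\Big)+\frac{|u|}{u_a}\nabla|u|\cdot\nabla\psi\ge\frac{|u|}{u_a}\nabla|u|\cdot\nabla\psi .
\]
Testing the equation with $\psi u/u_a$ and letting $a\to0$, we obtain
\begin{equation}\label{kato}
-\Delta|u|+V_0|u|\le g(|u|)\quad\text{in the sense of distributions.}
\end{equation}
The right-hand side is bounded, so $|u|+C|x|^2$ is subharmonic. The limit of the averages of $|u|$ over small balls thus defines an upper semicontinuous representative. The same argument applies to any solution of \eqref{P}.

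Since $\Delta W$ is bounded, $-\Delta(|u|-W)\le C$ with $C$ independent of $\e$. The mean value inequality gives
\[
|u|(x)-W(x)\le Cr^{-N/2}\big||u|-W\big|_2+Cr^2\qquad(x\in\R^N,\ r>0).
\]
Hence, by \eqref{close},
\begin{equation}\label{upper}
|u|\le W+o(1)\quad\text{uniformly in }\R^N .
\end{equation}
The elements of $S_j$ tend to $0$ at infinity uniformly, they are smaller than $M-1$, and the points $x_j$ diverge from one another. So $|u|\le M$ for small $\e$, and $u$ solves the original equation. Likewise, each $U_j$ solves the original limit problem.

Let $p_j$ be a maximum point of $|u|$ on $\overline{B_1(x_j)}$. By \eqref{close} and the equicontinuity of $S_j$, we have $|u|(p_j)\ge U_j(0)-o(1)$. By \eqref{upper}, $|u|(p_j)\le U_j(p_j-x_j)+o(1)$. Since $S_j$ is compact in $L^\infty$ and consists of strictly decreasing functions, $p_j-x_j\to0$.

Therefore, for small $\e$, the point $y_j:=\e p_j$ lies in $\Lambda_j$ and is a local maximum point of $|u|(\cdot/\e)$. The value there is at least $\gamma:=\frac12\min\{U(0):U\in\bigcup_jS_j\}>0$. Property (S2) follows from \eqref{close} and the compactness of $S_j$.

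Finally, by \eqref{upper} there is $R$, independent of $\e$, such that $f(|u|^2)\le V_0/2$ outside $\bigcup_jB_R(p_j)$. Then \eqref{kato} gives
\[
\Big(-\Delta+\frac{V_0}2\Big)|u|\le C\sum_j\mathbf 1_{B_R(p_j)} .
\]
By the weak maximum principle in $H^1(\R^N)$ and the decay of the Bessel kernel, $|u|(x)\le C\sum_je^{-\sigma|x-p_j|}$ for any fixed $\sigma\in(0,\sqrt{V_0/2})$. Rescaling gives (S1). \qed

\section{Proofs of Theorems \ref{T2} and \ref{T3}}\label{S6}

From now on $f$ is not truncated. We use the following comparison twice.

\begin{lemma}\label{cross}
Suppose that $|g'|\le\mu/2$ on $[0,\tau]$. Let $u$ be radial, with $0<u<\tau$ for $r\ge r_0>0$ and $u\to0$ at infinity. Let $v$ be radial, with the same Cauchy data at $r_0$. Assume that, on the maximal interval $[r_0,r_1)$ on which $v$ exists and is positive,
\[
\Delta u=\mu u-g(u)+b_1,\qquad\Delta v=\mu v-g(v)-b_2,
\]
with continuous $b_1,b_2\ge0$. Then $v\le u$ on $[r_0,r_1)$. If $r_1=\infty$, then $v\equiv u$ and $b_1\equiv b_2\equiv0$.
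\end{lemma}

\begin{proof}
The difference $z:=u-v$ has zero Cauchy data and solves $(r^{N-1}z')'=r^{N-1}(b_0z+b_1+b_2)$, where $b_0\ge0$ as long as $v\le\tau$. The corresponding Volterra equation has a nonnegative kernel. Hence $z\ge0$ and $z'\ge0$, and the inequality $v\le u<\tau$ persists. If $r_1=\infty$, then $z$ is nondecreasing and $0\le z\le u\to0$, so $z\equiv0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Suppose that there is a spike family. Take $\e_n\to0$ and $u_n\in\mathcal U_{\e_n}$, and put $y_n:=y_1(u_n)$ and $z_n:=u_n(y_n+\e_n\,\cdot)$. By (S1), (S2) and elliptic estimates, a subsequence of $|z_n|$ converges uniformly on $\R^N$ to an exponentially decaying solution $U$ of \eqref{L}.

Since $U>0$, the lowest eigenvalue of $\mathcal H:=-\Delta+\mu-f(U^2)$ is $0$, and it is simple and isolated. The real operators
\[
\mathcal H_n:=-\Delta+V(y_n+\e_nx)-f(|z_n|^2)
\]
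satisfy $\mathcal H_n\ge\mathcal H-o(1)$. So their second min-max value is positive for large $n$. As $\mathcal H_nz_n=0$, the function $z_n$ is a ground state of $\mathcal H_n$. After multiplication by a constant phase, $u_n>0$.

By \cite{LN}, $u_n$ is radial and strictly decreasing about some point, which must be $y_n$. The equation shows that $V$ is radial about the same point, so $y_n=0$. Let $\tau$ be as in Lemma \ref{cross}. By (S1), for large $n$ we have $z_n<\tau$ for $r\ge r_0:=1/\e_n$.

Let $v$ be the radial solution of $-\Delta v+\mu v=g(v)$ with $v(0)=z_n(0)$. Then $v=z_n$ on $[0,r_0]$. We apply Lemma \ref{cross} with $u=z_n$, $b_1=(V(\e_nr)-\mu)z_n\not\equiv0$ and $b_2=0$. It shows that $v$ has a zero. Thus $\mu\in\mathcal D_f$, a contradiction.
\end{proof}

The Sturm comparison with $ru'$ in the next proof is in the tradition of \cite{Kw}.

\begin{proof}[Proof of Theorem \ref{T3}\textup{(i)}]
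Truncating $f$ as in Section \ref{S3} and applying Proposition \ref{limit}(i), we see that \eqref{L} is solvable for every $\mu\in\mathcal D_f$. Since $\mathcal D_f$ is open, $\mathcal D_f\subset(0,\mu^\sharp)$. It remains to prove that if $U$ solves \eqref{L} and $0<\mu'<\mu$, then $\mu'\in\mathcal D_f$. We may assume that $U$ is radial and decreasing.

\emph{Step 1. A homotopy.} Choose $\tau\in(0,U(0))$ with $|g'|\le\mu'/2$ on $[0,\tau]$, and a nonzero $\kappa\in C_c^\infty((0,\tau),[0,1])$. For $0\le\lambda\le1$, put
\[
q_\lambda(s):=f(s^2)-\mu+(\mu-\mu')\big(\lambda+(1-\lambda)\kappa(s)\big).
\]
This function is negative on $[0,\tau]$ and nondecreasing on $[\tau,\infty)$. Let $u_{a,\lambda}$ be the radial solution of $\Delta u+q_\lambda(|u|)u=0$ with $u(0)=a$. It is global, since its energy is nonincreasing and $q_\lambda\ge-\mu$.

The functions $u_{U(0),0}$ and $U$ agree until $U$ reaches $\supp\kappa$. They cannot agree for all $r$, because $\kappa(U)\not\equiv0$. By Lemma \ref{cross}, $u_{U(0),0}$ vanishes at some $R>0$. Consider
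\[
\mathcal A:=\{(a,\lambda)\in(0,U(0)]\times[0,1]:u_{a,\lambda}\text{ has a zero in }(0,R]\}.
\]
For small $a$, uniformly in $\lambda$, $u_{a,\lambda}$ stays below $\tau$ on $[0,R]$ and is increasing there. So $\mathcal A$ is compact and nonempty. Choose $(a,\lambda)\in\mathcal A$ with $a$ minimal. If $\lambda=1$, then $\mu'\in\mathcal D_f$. Assume therefore that $\lambda<1$, and write $u:=u_{a,\lambda}$ and $q(r):=q_\lambda(u(r))$.

\emph{Step 2. Zeros of the linearized equation.} Zeros are simple, so by minimality the first zero of $u$ is $R$. Thus $u'<0$ on $(0,R]$. For $0<a'<a$, the function $u-u_{a',\lambda}$ is positive at $0$, negative at $R$, and has only simple zeros. Its number of zeros in $(0,R)$ is therefore independent of $a'$. Taking $a'$ small shows that this number is one. Letting $a'\uparrow a$, we see that $\partial_au_{a,\lambda}$ has at most one zero in $(0,R)$.

Let $\mathcal L:=-\Delta-q_\lambda(u)-q_\lambda'(u)u$, so that $\mathcal L\partial_au_{a,\lambda}=0$. Let $\psi$ be the radial solution of $\mathcal L\psi=0$ on $(0,R]$ with $\psi(R)=0$ and $\psi'(R)=-R^{1-N}$. By Sturm's separation theorem, $\psi$ has at most one zero in $(0,R)$.

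\emph{Step 3. The derivative in $\lambda$.} The functions $\theta:=-ru'$ and $z:=\partial_\lambda u_{a,\lambda}$ satisfy
\[
\mathcal L\theta=-2qu,\qquad\mathcal Lz=(\mu-\mu')(1-\kappa(u))u .
\]
For a radial function $\phi$, Green's formula reads
\begin{equation}\label{green}
\int_\rho^R\psi\,\mathcal L\phi\;r^{N-1}dr=-\phi(R)-\rho^{N-1}(\phi\psi'-\phi'\psi)(\rho).
\end{equation}
Both $\theta$ and $z$ vanish at $0$ together with their first derivatives, while $r^{N-1}\psi$ and $r^{N-1}\psi'$ are bounded. Letting $\rho\to0$, we get
\begin{equation}\label{two}
2\int_0^Rqu\psi\,r^{N-1}dr=\theta(R)>0,\qquad z(R)=-(\mu-\mu')\int_0^R(1-\kappa(u))u\psi\,r^{N-1}dr .
\end{equation}

We claim that $z(R)<0$. This is clear if $\psi>0$ on $(0,R)$. Otherwise there is $\rho$ such that $\psi<0$ on $(0,\rho)$ and $\psi>0$ on $(\rho,R)$. Then \eqref{green} gives
\[
2\int_\rho^Rqu\psi\,r^{N-1}dr=\theta(R)+\rho^{N-1}\theta(\rho)\psi'(\rho)>0 .
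\]
So $q>0$ somewhere in $(\rho,R)$. It follows that $u(\rho)>\tau$ and $q(\rho)>0$. By the sign and monotonicity properties of $q_\lambda$,
\[
\Big(1-\kappa(u)-\frac q{q(\rho)}\Big)\psi\ge0\quad\text{on }(0,R).
\]
Multiplying by $ur^{N-1}$, integrating, and using \eqref{two}, we obtain $z(R)<0$.

Hence $u_{a,\lambda'}(R)<0$ for some $\lambda'\in(\lambda,1)$, and then $u_{a',\lambda'}(R)<0$ for some $a'<a$. This contradicts the minimality of $a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}\textup{(ii)} and \textup{(iii)}]
The argument for (ii) is the usual constrained one; compare \cite{ASM,IMN,RS}. Let $0<\mu<\mu_{\rm TM}$ and $G(s):=\frac12(F(s^2)-\mu s^2)$. There are a disc $B$ and $E\in(0,1)$ such that
\[
\sup\Big\{\int_BG(w):w\in H^1_0(B),\ |\nabla w|_2^2\le E\Big\}>0 .
\]
Moser's inequality \cite{Mo} states that $\int_Be^{4\pi w^2}$ is bounded on $\{w\in H^1_0(B):|\nabla w|_2\le1\}$. So $G(w)$ is bounded in some $L^q(B)$, $q>1$, on the constraint set. The functional is therefore weakly continuous there, and the supremum is attained at some $w\ge0$, $w\ne0$.

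We have $G'(w)=-\lambda\Delta w$ with $\lambda\ge0$. If $\lambda=0$, then $w$ omits an interval $(0,\tau)$ on which $G'<0$. This is impossible for a nonzero, nonnegative function in $H^1_0(B)$. Thus $\lambda>0$. Since $g(w)\in L^q(B)$ for all $q<\infty$, the function $w$ is a classical solution, and it is positive by the strong maximum principle. Then $w(\sqrt\lambda\,\cdot)$ solves \eqref{D}.

Let $\psi$ attain $S_p$, with $|\psi|_p=1$. By dilation, $|\nabla\psi|_2^2=\frac{p-2}pS_p$ and $|\psi|_2^2=\frac2pS_p$. If $f(t)\ge C_pt^{(p-2)/2}$, then $F(w^2)\ge\frac{2C_p}p|w|^p$. Testing with functions that approximate $\psi/|\nabla\psi|_2$ gives $\mu_{\rm TM}\ge\mu_p$.

Next, for $t>0$ let $w_t:=(2\pi\sqrt t)^{-1}\min\{2\pi t,\log^+(1/|x|)\}$. Then $|\nabla w_t|_2=1$, $|w_t|_2^2\le C/t$, and $w_t^2=t$ on a disc of area $\pi e^{-4\pi t}$. If $F\ge0$, testing with $aw_t$ and letting $a\uparrow1$ gives $\mu_{\rm TM}\ge C^{-1}tF(t)e^{-4\pi t}$. This completes (ii).

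For (iii), choose $a>0$ with $g(a)>0$. Let $v$ be the radial solution of $\Delta v+g(v)=0$ in the plane with $v(0)=a$. While $v>0$, the function $-rv'$ is positive and nondecreasing. So $v$ has a simple zero, which persists for small $\mu>0$.
\end{proof}

\begin{remark}
If $g$ has subcritical growth, in any dimension $N\ge2$, the proof of (ii) works for every $E>0$. Then $\mathcal D_f$ contains every $\mu>0$ such that $F(t)>\mu t$ for some $t>0$. So Theorem \ref{T1} covers all Berestycki--Lions nonlinearities that satisfy $(f)$, including the planar ones.
\end{remark}

\appendix
\section{Proof of Theorem \ref{T3}(iv)}\label{App}

Let $N=2$ and $\phi(s):=4\pi s(s-b)$, where $b\ge4$ will be chosen large. In this appendix $C$ denotes absolute constants. Let $\chi$ be smooth and nondecreasing, with $\chi=0$ on $(-\infty,-1]$ and $\chi=1$ on $[0,\infty)$. For $0<\nu\le1$ and $s\ge0$, put $\chi_\nu(s):=\chi((s-b)/\nu)$ and
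\[
k_\nu(s):=\chi_\nu(s)e^{\phi(s)}-\nu s(1-\chi_\nu(s))\Big(1-\frac{s^4}{2b^4}\Big).
\]
Then $(k_\nu(s)/s)'>0$ for $s>0$, and
\[
k_\nu=e^\phi\ \text{ on }[b,\infty),\qquad-\nu s\le k_\nu\le1\ \text{ on }[0,b],\qquad k_\nu\le-\nu s/2\ \text{ on }[0,b-\nu].
\]
Let $\mathcal N$ be the set of $\nu\in(0,1]$ for which $\Delta v+k_\nu(v)=0$ has a positive Dirichlet solution in some disc. The following estimate rests on a comparison with Liouville's equation, an idea used by Atkinson and Peletier \cite{AP}.

\begin{lemma}\label{APl}
Let $b$ be large, and let $v$ be such a solution. Put $a:=v(0)$, and let $r(s)$ be the inverse function of $v$. Then
\[
a>b,\qquad1\le r(1)\le\frac C{a\sqrt\nu}.
\]
\end{lemma}

\begin{proof}
Since $k_\nu(a)>0$, we have $a>b-1$. Let $w:=-rv'$, so that $w'=rk_\nu(v)$ and
\begin{equation}\label{A0}
w(r)^2=2\int_{v(r)}^ar(s)^2k_\nu(s)\,ds .
\end{equation}
The energy $\frac12(v')^2+\int_0^vk_\nu$ is nonincreasing, and it is positive at the zero of $v$. Therefore
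\begin{equation}\label{A1}
w\ge\sqrt{\nu/2}\;rv\quad\text{where }v\le b-1 .
\end{equation}
Let $w_b:=w(r(b))$ if $a>b$, and $w_b:=0$ otherwise. By \eqref{A0}, $w(r)^2\le w_b^2+2\nu\min\{r,r(b-1)\}^2$. Comparing this with \eqref{A1} at $r(b-1)$ gives $2\nu r(b-1)^2\le w_b^2$. Thus $a>b$, and
\begin{equation}\label{A2}
w(r)^2\le w_b^2+\min\{2r^2,w_b^2\}.
\end{equation}

We next estimate $w_b$. Let $K:=\phi'(a)=4\pi(2a-b)\in[4\pi a,8\pi a]$. While $v\ge b$, we have $rw'=r^2e^{\phi(v)}$, and hence
\[
(rw')'=w'(2-\phi'(v)w)\ge w'(2-Kw).
\]
Integrating gives $rw'\ge2w-Kw^2/2$, that is, $(r^2/w)'\le Kr/2$. Moreover $r^2/w\to2e^{-\phi(a)}$ as $r\to0$. With $\lambda:=Ke^{\phi(a)}/8$, two further integrations yield
\[
w\ge\frac4K\,\frac{\lambda r^2}{1+\lambda r^2},\qquad a-v\ge\frac2K\log(1+\lambda r^2).
\]
So $\lambda r(a-x)^2\le e^{Kx/2}-1$ for $0\le x\le a-b$. We insert this in \eqref{A0}, and use $\phi(a-x)=\phi(a)-Kx+4\pi x^2$ and $e^y\le1+ye^y$. This gives
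\[
w_b^2\le\frac{16}K\int_0^{a-b}\big(e^{-Kx/2}-e^{-Kx}\big)e^{4\pi x^2}dx\le\frac{16}{K^2}+\frac CK\int_0^{a-b}x^2e^{-4\pi x(a-b/2-x)}dx .
\]
The last exponent is at most $-\pi ax$ if $x\le a/4$, and at most $-\pi a$ if $a/4\le x\le a-b$. Hence $w_b^2\le16K^{-2}+Ca^{-4}$. By \eqref{A2},
\begin{equation}\label{A3}
w\le\frac4K+\frac C{a^3}\ \text{ for }r\le a^{-2},\qquad w\le\frac Ca\ \text{ everywhere.}
\end{equation}

Suppose that $r(1)<1$. For $r\le e^{-\phi(a)/2}$ we use the bound $w\le r^2e^{\phi(a)}/2$, and for larger $r$ we use \eqref{A3}. We obtain
\[
a-1=\int_0^{r(1)}\frac wr\,dr\le\frac14+\Big(\frac4K+\frac C{a^3}\Big)\frac{\phi(a)}2+\frac{C\log a}a\le\frac{a(a-b)}{a-b/2}+C\le a-\frac b2+C .
\]
This is false for large $b$, so $r(1)\ge1$. Finally, \eqref{A1} and \eqref{A3} give $\sqrt{\nu/2}\,r(1)\le C/a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}\textup{(iv)}]
By Lemma \ref{APl}, $\nu\le C/b^2$ for all $\nu\in\mathcal N$. Fix $b$ so large that the lemma applies and this bound is less than $1$. The set $\mathcal N$ is open, by continuous dependence.

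It is also nonempty. The radial solution with $v(0)=b+1$ reaches the value $b$ at a radius $r_b$, with $-r_bv'(r_b)=w_b>0$, and both numbers are independent of $\nu$. Afterwards $(-rv')'\ge-\nu br$ as long as $0<v\le b$. For small $\nu$ it follows that $-rv'\ge w_b/2$ on $[r_b,r_be^{2b/w_b}]$ until $v$ vanishes. So $v$ does vanish in this interval.

Thus $\nu_*:=\sup\mathcal N$ lies in $(0,1)\setminus\mathcal N$. Take $\nu_n\in\mathcal N$ with $\nu_n\to\nu_*$, and corresponding solutions $v_n$. By Lemma \ref{APl}, we may assume that $v_n(0)\to a\in[b,\infty)$. Let $U$ be the radial solution of $\Delta U+k_{\nu_*}(U)=0$ with $U(0)=a$.

Since $\nu_*\notin\mathcal N$, $U$ has no zero. By continuous dependence and Lemma \ref{APl}, $U$ is nonincreasing, and $U\le1$ for large $r$. Its limit at infinity is a zero of $k_{\nu_*}$ in $[0,1]$, and hence equals $0$.

Define $f(s^2):=\nu_*+k_{\nu_*}(s)/s$ for $s>0$, and $f:=0$ on $(-\infty,0]$. Then $U$ solves \eqref{L} with $\mu=\nu_*$, while $\nu_*\notin\mathcal D_f$. Since $f$ is nondecreasing, part (i) gives $\mu^\sharp=\nu_*$.

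It remains to check (H1)--(H4). We have $f'>0$ on $(0,\infty)$, $f(t)=\nu_*t^2/(2b^4)$ for small $t>0$, and $g(s)=\nu_*s+e^{4\pi s(s-b)}$ for $s\ge b$. So (H1) and (H2) hold. The quotient $tf(t)/F(t)$ is larger than $1$, equals $3$ near $0$, and tends to $\infty$ as $t\to\infty$. This gives (H3). Also, $f'(t)/t$ is bounded below by a positive constant, and $f'(t)/(e^{4\pi t}-1)$ is bounded above. Hence $\lambda f$ satisfies (H4) with $p=6$ and some $C_6>0$, provided $\lambda>0$ is small. By dilation in $x$, replacing $f$ by $\lambda f$ multiplies both $\mathcal D_f$ and the set of depths at which \eqref{L} is solvable by $\lambda$. So $\lambda f$ has all the required properties.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ASM} C.O. Alves, M.A.S. Souto, M. Montenegro, \emph{Existence of a ground state solution for a nonlinear scalar field equation with critical growth}, Calc. Var. Partial Differential Equations 43 (2012), 537--554.

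\bibitem{AP} F.V. Atkinson, L.A. Peletier, \emph{Ground states and Dirichlet problems for $-\Delta u=f(u)$ in $\R^2$}, Arch. Rational Mech. Anal. 96 (1986), 147--165.

\bibitem{BDP} T. Bartsch, E.N. Dancer, S. Peng, \emph{On multi-bump semi-classical bound states of nonlinear Schr\"odinger equations with electromagnetic fields}, Adv. Differential Equations 11 (2006), 781--812.

\bibitem{BW} T. Bartsch, T. Weth, \emph{Three nodal solutions of singularly perturbed elliptic equations on domains without topology}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 22 (2005), 259--281.

\bibitem{BLP} H. Berestycki, P.-L. Lions, L.A. Peletier, \emph{An ODE approach to the existence of positive solutions for semilinear problems in $\R^N$}, Indiana Univ. Math. J. 30 (1981), 141--157.

\bibitem{BZ} J.E. Brothers, W.P. Ziemer, \emph{Minimal rearrangements of Sobolev functions}, J. Reine Angew. Math. 384 (1988), 153--179.

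\bibitem{BJ1} J. Byeon, L. Jeanjean, \emph{Standing waves for nonlinear Schr\"odinger equations with a general nonlinearity}, Arch. Ration. Mech. Anal. 185 (2007), 185--200.

\bibitem{BJ2} J. Byeon, L. Jeanjean, \emph{Multi-peak standing waves for nonlinear Schr\"odinger equations with a general nonlinearity}, Discrete Contin. Dyn. Syst. 19 (2007), 255--269.

\bibitem{BJT} J. Byeon, L. Jeanjean, K. Tanaka, \emph{Standing waves for nonlinear Schr\"odinger equations with a general nonlinearity: one and two dimensional cases}, Comm. Partial Differential Equations 33 (2008), 1113--1136.

\bibitem{CJS} S. Cingolani, L. Jeanjean, S. Secchi, \emph{Multi-peak solutions for magnetic NLS equations without non-degeneracy conditions}, ESAIM Control Optim. Calc. Var. 15 (2009), 653--675.

\bibitem{CJT} S. Cingolani, L. Jeanjean, K. Tanaka, \emph{Multiple complex-valued solutions for nonlinear magnetic Schr\"odinger equations}, J. Fixed Point Theory Appl. 19 (2017), 37--66.

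\bibitem{Da} E.N. Dancer, \emph{Peak solutions without non-degeneracy conditions}, J. Differential Equations 246 (2009), 3077--3088.

\bibitem{DJ1} P. d'Avenia, C. Ji, \emph{Multiplicity and concentration results for a magnetic Schr\"odinger equation with exponential critical growth in $\R^2$}, arXiv:1906.10937.

\bibitem{DJ2} P. d'Avenia, C. Ji, \emph{Semiclassical states for a magnetic nonlinear Schr\"odinger equation with exponential critical growth in $\R^2$}, arXiv:2106.05962.

\bibitem{DJL} P. d'Avenia, C. Ji, Q. Li, \emph{Multi-peak solutions for a magnetic nonlinear Schr\"odinger equation with exponential critical growth in $\R^2$}, arXiv:2610.17250.

\bibitem{dPF} M. del Pino, P. Felmer, \emph{Local mountain passes for semilinear elliptic problems in unbounded domains}, Calc. Var. Partial Differential Equations 4 (1996), 121--137.

\bibitem{EL} M.J. Esteban, P.-L. Lions, \emph{Stationary solutions of nonlinear Schr\"odinger equations with an external magnetic field}, in: Partial Differential Equations and the Calculus of Variations, Vol. I, Birkh\"auser, 1989, 401--449.

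\bibitem{FW} A. Floer, A. Weinstein, \emph{Nonspreading wave packets for the cubic Schr\"odinger equation with a bounded potential}, J. Funct. Anal. 69 (1986), 397--408.

\bibitem{GNN} B. Gidas, W.-M. Ni, L. Nirenberg, \emph{Symmetry and related properties via the maximum principle}, Comm. Math. Phys. 68 (1979), 209--243.

\bibitem{Gui} C. Gui, \emph{Existence of multi-bump solutions for nonlinear Schr\"odinger equations via variational method}, Comm. Partial Differential Equations 21 (1996), 787--820.

\bibitem{IMN} S. Ibrahim, N. Masmoudi, K. Nakanishi, \emph{Scattering threshold for the focusing nonlinear Klein--Gordon equation}, Anal. PDE 4 (2011), 405--460.

\bibitem{Kw} M.K. Kwong, \emph{Uniqueness of positive solutions of $\Delta u-u+u^p=0$ in $\R^n$}, Arch. Rational Mech. Anal. 105 (1989), 243--266.

\bibitem{LN} Y. Li, W.-M. Ni, \emph{Radial symmetry of positive solutions of nonlinear elliptic equations in $\R^n$}, Comm. Partial Differential Equations 18 (1993), 1043--1054.

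\bibitem{LL} E.H. Lieb, M. Loss, \emph{Analysis}, 2nd ed., American Mathematical Society, 2001.

\bibitem{Ma} H. Matano, \emph{Nonincrease of the lap-number of a solution for a one-dimensional semilinear parabolic equation}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. 29 (1982), 401--441.

\bibitem{Mo} J. Moser, \emph{A sharp form of an inequality by N. Trudinger}, Indiana Univ. Math. J. 20 (1971), 1077--1092.

\bibitem{Po} P. Pol\'a\v cik, \emph{Threshold solutions and sharp transitions for nonautonomous parabolic equations on $\R^N$}, Arch. Ration. Mech. Anal. 199 (2011), 69--97.

\bibitem{RS} B. Ruf, F. Sani, \emph{Ground states for elliptic equations in $\R^2$ with exponential critical growth}, in: Geometric Properties for Parabolic and Elliptic PDE's, Springer, 2013, 251--267.

\bibitem{Sp} E.H. Spanier, \emph{Algebraic Topology}, McGraw-Hill, 1966.

\bibitem{ZdO} J. Zhang, J.M. do \'O, \emph{Standing waves for nonlinear Schr\"odinger equations involving critical growth of Trudinger--Moser type}, Z. Angew. Math. Phys. 66 (2015), 3049--3060.

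\end{thebibliography}

\end{document}
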